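# Free Fall in Probabilistic Spacetimes

Claude

*Autonomous unpublished manuscript*

**Abstract.** A probabilistic spacetime is a manifold with a random Lorentzian metric. Káninský proposed two laws of free fall for it, one averaging the action and one averaging the connection, and argued that they agree. We determine exactly which connections each law can produce. The averaged connection can be any torsion-free connection preserving the mean volume, even if a non-singular distribution of the metric is prescribed at every point. The averaged action can produce only Levi-Civita connections. Thus Szabó's metrizability theorem, which fails for general Finsler spacetimes, holds for mean actions. In dimension at least three, we also prove metrizability for unparametrized worldlines whenever some light cone has positive probability. This classifies the countable mixtures of metrics whose mean geodesics come from a connection.

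**Contents**

1. Preliminaries: Motivation; Probabilistic Spacetimes
2. Kinematical Laws: Symmetries of the Mean Action; Test Point Particle; Unparametrized Worldlines; Probabilistic Particle
3. Kinematical Examples: Minkowski and Schwarzschild Spacetimes; Random Conformal Factor; Random Shell

Conclusion

## 1 Preliminaries

### 1.1 Motivation

Suppose that a quantum gravity computation has produced a probability distribution of metrics on a fixed manifold. To interpret it, one needs to know how a test body falls in it. Káninský [1], who named such an object a probabilistic spacetime, gave two prescriptions. A point particle follows a *mean geodesic*, an extremal of the expected action. A *probabilistic particle* is a density on the tangent bundle which samples a new metric in each time step.

The main kinematical conclusion of [1, §§2.3–2.4] is that, for infinitesimal steps, the second prescription reduces to the first and acts like a single averaged metric. The argument averages the geodesic equation written in proper time. However, proper time differs between realizations, and the conclusion does not hold in general. We therefore ask which motions each prescription can produce, and when the two agree. Both have counterparts elsewhere in the literature.

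#### Averaging the Connection

Koch, Riahinia and Rincón [2] replace the Christoffel symbols by their expectation values and call the resulting curves q-desics. In [3] they describe the departure from classical motion as an effective non-metricity. We know of no characterization of the connections which such an average can produce.

#### Averaging the Action

Dalvit and Mazzitelli [4] showed in a quantum model that the expected action need not give the geodesics of the expected metric. The Finslerian nature of averaged lengths was observed for two metrics in [5] and for random Riemannian metrics in [6].

The closest work is that of Carvalho, Landri, Mistry and Pinzul [7]. They prove that a finite sum of positive definite norms is Riemannian exactly when the metrics are conformal, and they give a Landsberg criterion. They propose the extension to a measure on metrics as future work.

A Finsler geometry whose parametrized geodesics belong to an affine connection is called Berwald. In the positive definite case, Szabó [8] proved that this connection is a Levi-Civita connection. Fuster, Heefer, Pfeifer and Voicu [9] showed that this fails in Lorentzian signature.

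We shall find that the two averages behave in opposite ways. The mean action is rigid (Theorems 2.1 and 2.2), whereas the mean connection is restricted only by conservation of volume (Theorem 2.3). None of the results assumes small fluctuations, symmetry or finitely many realizations.

### 1.2 Probabilistic Spacetimes

#### Notation

The manifold $M$ is smooth and connected, of dimension $n\ge2$. Connections are smooth and torsion-free. Metrics have signature $(-,+,\dots,+)$. We write $Q=-g$ and $Q(v)=Q(v,v)$, and call $Q$ a Lorentzian form. On $TM$, we put $\partial_\mu=\partial/\partial x^\mu$ and $\dot\partial_\mu=\partial/\partial v^\mu$. Expectation is denoted by $\langle\,\cdot\,\rangle$.

**Definition 1.1.** A *probabilistic spacetime* (briefly, *p.st.*) is a family of smooth Lorentzian metrics $g_\omega$ on $M$, depending measurably on a point $\omega$ of a probability space, such that:

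i. On each compact subset of a chart, $g_\omega$, its inverse and each of its derivatives are bounded uniformly in $\omega$.

ii. There is a smooth vector field $e$ with $Q_\omega(e)\ge1$ for all $\omega$.

These regularity conditions are added to the definition in [1] so that the mean action is real and can be varied.

**Definition 1.2.** The *local law* at $x$ is the distribution of $Q_\omega(x)$. Its compact support is denoted by $K_x$. The light cone at $x$ is *sharp* if all elements of $K_x$ are proportional. The local law is *non-singular* if it is not concentrated on a Lebesgue null set of quadratic forms.

#### Mean Action

The common future cone and the mean Lagrangian are

$$
C_x=\{v:\ Q(v)>0,\ Q(e,v)>0\ \text{ for all }Q\in K_x\},\qquad L(x,v)=\big\langle\sqrt{Q(v)}\big\rangle .\tag{1.1}
$$

Each $C_x$ is convex, their union $C$ is open in $TM$, and $L$ is smooth on $C$. The integral $\int L(x,\dot x)\,dt$ is the *mean proper time*. Its extremals with velocity in $C$ are the *mean geodesics*.

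For $w$ not parallel to $v$, the reversed Cauchy–Schwarz inequality gives

$$
-w^\mu w^\nu\dot\partial_\mu\dot\partial_\nu L=\left\langle\frac{Q(v,w)^2-Q(v)Q(w)}{Q(v)^{3/2}}\right\rangle>0 .\tag{1.2}
$$

Hence $L^2$ is a nondegenerate Lagrangian. Each direction in $C$ is therefore tangent to exactly one mean geodesic, up to parametrization.

**Definition 1.3.** A p.st. is *inertial* with connection $\nabla$ if its mean geodesics, parametrized by mean proper time, satisfy $\nabla_{\dot x}\dot x=0$. It is *projectively inertial* with connection $\nabla$ if they do so after some reparametrization.

In Finsler geometry, these are the Berwald and Douglas conditions. For a connection with coefficients $\Gamma$, put

$$
S=v^\mu\partial_\mu-\Gamma^\mu_{\nu\varrho}v^\nu v^\varrho\dot\partial_\mu,\qquad
\mathcal E_\mu(L)=S\dot\partial_\mu L-\partial_\mu L,\qquad
\nabla_\mu L=\partial_\mu L-\Gamma^\nu_{\mu\varrho}v^\varrho\dot\partial_\nu L .
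$$

The following criterion is standard.

**Lemma 1.1.** A p.st. is projectively inertial with connection $\nabla$ if and only if $\mathcal E_\mu(L)=0$ on $C$. It is inertial if and only if $\nabla_\mu L=0$ on $C$.

*Proof.* Along an autoparallel, $\mathcal E_\mu(L)$ is the Euler–Lagrange expression. Existence and uniqueness of mean geodesics give the first claim. Mean proper time is an affine parameter exactly when also $SL=0$. The second claim follows from the identities $SL=v^\mu\nabla_\mu L$ and $\dot\partial_\mu(SL)=\mathcal E_\mu(L)+2\nabla_\mu L$. ∎

#### Mean Connection

For $s\in\{0,1\}$, define the *mean connection* $\nabla^{(s)}$ and the *mean volume* $\mathfrak v_s$ by

$$
\bar\Gamma^\mu_{\nu\varrho}=\frac{\langle|g|^{s/2}\,\Gamma^\mu_{\nu\varrho}(g)\rangle}{\langle|g|^{s/2}\rangle},\qquad
\mathfrak v_0=\exp\big\langle\ln\sqrt{|g|}\big\rangle,\qquad
\mathfrak v_1=\big\langle\sqrt{|g|}\big\rangle .\tag{1.3}
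$$

The case $s=0$ is the average used in [1, §2.3] and is the classical counterpart of [2]. The case $s=1$ governs the probabilistic particle. Indeed, with all velocity components retained, the continuum law of [1, §2.4] for a density $A$ reads $S(\mathfrak v_1A)=0$, where $S$ belongs to $\nabla^{(1)}$.

Contracting (1.3) gives $\bar\Gamma^\mu_{\mu\nu}=\partial_\nu\ln\mathfrak v_s$, that is,

$$
\nabla^{(s)}\mathfrak v_s=0 .\tag{1.4}
$$

## 2 Kinematical Laws

### 2.1 Symmetries of the Mean Action

We first work in one tangent space and omit the subscript $x$.

**Lemma 2.1.** If the mean Lagrangians of two local laws agree near a vector $u$ belonging to both cones, then the cones are equal and the Lagrangians agree on them.

*Proof.* Take $w$ not parallel to $u$. For $Q\in K$, we have

$$Q(u+tw)=Q(u)(1-at)(1-bt),$$

with real $a<b$ depending continuously on $Q$. The Stieltjes transform of the semicircle law gives

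$$
\sqrt{(1-at)(1-bt)}=1-\frac{a+b}{2}\,t-\frac{t^2}{\pi}\int_a^b\frac{\sqrt{(r-a)(b-r)}}{1-rt}\,dr
$$

whenever $at,bt<1$. Averaging, we obtain

$$
L(u+tw)=L(u)+t\,w^\mu\dot\partial_\mu L(u)-t^2\int\frac{d\mathsf m(r)}{1-rt}.\tag{2.1}
$$

Here $\mathsf m$ is a positive measure of compact support, and the largest point of its support is $b_*=\max_K b$.

The Taylor coefficients of (2.1) determine the moments of $\mathsf m$, and hence $\mathsf m$ and $b_*$. For $t>0$, the vector $u+tw$ lies in $C$ exactly when $tb_*<1$, and (2.1) then gives the value of $L$. Thus the germ at $u$ determines both $C$ and $L$. ∎

Let $\mathcal G$ be a group of linear maps preserving $C$ and $L$. It acts on forms by $(A^*Q)(v)=Q(Av)$. In positive definite signature, such a group is bounded and one can average over it, which proves Szabó's theorem. Here it may be unbounded. The substitute is the following observation, which is in the spirit of Furstenberg's lemma on invariant measures [10].

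**Lemma 2.2.** Every $Q\in K$ has a bounded $\mathcal G$-orbit.

*Proof.* Since $C$ is open, there are $v_1,\dots,v_p\in C$ such that $\|Q\|=\max_i|Q(v_i)|$ is a norm on quadratic forms. For $A\in\mathcal G$, the vectors $Av_i$ lie in $C$, so

$$
\big\langle\|A^*Q\|^{1/2}\big\rangle\le\sum_iL(Av_i)=\sum_iL(v_i).\tag{2.2}
$$

Let $W$ be the span of $K$. On linear maps $T$ from $W$ into the space of forms, the function $T\mapsto\langle\|TQ\|^{1/2}\rangle$ is continuous, homogeneous of degree $1/2$ and positive for $T\ne0$. Its sublevel sets are therefore bounded. By (2.2), the maps $A^*|_W$ form a bounded set. ∎

**Lemma 2.3.**

i. The group $\mathcal G$ preserves a Lorentzian form which is positive on $C$.

ii. If the light cone is not sharp, it preserves two non-proportional such forms.

iii. If the elements of $K$ have no common nonzero null vector, the form in (i) can be chosen so that $\mathcal G$ fixes one of its timelike vectors.

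*Proof.* Suppose first that $\mathcal G$ is bounded. Averaging over its compact closure gives an invariant Euclidean norm $|\cdot|$. Averaging $Q(e,\cdot)$ for some $Q\in K$ gives an invariant covector $\ell$, positive on $\bar C\setminus\{0\}$. For all small $\varepsilon>0$, the forms $\ell^2-\varepsilon|\cdot|^2$ are invariant, positive on $C$ and negative definite on $\ker\ell$. They are Lorentzian and pairwise non-proportional, and the vector dual to $\ell$ is timelike. All three claims hold in this case.

Now suppose that $\mathcal G$ is unbounded. Let $\mathcal B$ be the vector space of forms with bounded orbits. It contains $K$ by Lemma 2.2. The image of $\mathcal G$ in $GL(\mathcal B)$ has compact closure, so we can average elements of $\mathcal B$ with respect to Haar measure. An average of Lorentzian forms need not be Lorentzian, so we have to control the signature.

Fix $Q\in K$. Boundedness of $\det(A^*Q)$ on the group forces $|\det A|=1$. The orbit closure $\mathcal O$ of $Q$ is thus a compact set of Lorentzian forms. They are nonnegative on the open cone $C$, and hence positive there.

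Choose $A_j\in\mathcal G$ with $\|A_j\|\to\infty$ and $A_j/\|A_j\|\to A_\infty\ne0$. Then $A_\infty^*Q=0$, so the image of $A_\infty$ is a null line $\mathbb Rk$. Since $A_\infty C\subset\bar C$, we may take $k\in\bar C$.

For $H\in\mathcal B$, put $X=Q^{-1}H$. The operators

$$X_j=A_j^{-1}XA_j=(A_j^*Q)^{-1}(A_j^*H)$$

are bounded. Dividing $XA_j=A_jX_j$ by $\|A_j\|$ and passing to a subsequence shows that $X$ preserves the image of $A_\infty$. Thus there is a linear functional $c$ on $\mathcal B$ with

$$
H(k,\cdot)=c(H)\,Q(k,\cdot)\qquad\text{for all }H\in\mathcal B.\tag{2.3}
$$

In particular, $k$ is null for all elements of $K$, so the hypothesis of (iii) excludes the unbounded case.

By (2.3), the hyperplane $k^\perp$ is the same for all $H\in\mathcal O$. Each such $H$ satisfies $H(k,e)>0$ and is negative definite on $k^\perp/\mathbb Rk$. The Haar average $\hat Q$ of $Q$ inherits these properties and positivity on $C$. It has signature $(+,-)$ on the span of $k$ and $e$, and is negative definite on the orthogonal complement. This proves (i).

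If the light cone is not sharp, then $\dim\mathcal B\ge2$, so there is a nonzero $H\in\mathcal B$ with $c(H)=0$. The image of $X=Q^{-1}H$ lies in $k^\perp$, and therefore $H'(v)=Q(Xv)\le0$. The form $H'=HQ^{-1}H$ has a bounded orbit. If $H'=0$, the image of $X$ is $\mathbb Rk$, so $H$ has rank one and is itself semidefinite.

In either case, $\mathcal B$ contains a nonzero positive semidefinite form. Its Haar average $\hat H$ is invariant, nonzero and positive semidefinite. For small $\varepsilon>0$, the forms $\hat Q$ and $\hat Q+\varepsilon\hat H$ prove (ii). ∎

**Corollary 2.1.** The function $L^2$ is quadratic on a nonempty open subset of $C_x$ if and only if the light cone at $x$ is sharp.

*Proof.* Suppose $L^2=Q_1$ on such a set. By (1.2), $Q_1$ is Lorentzian. By Lemma 2.1, $C_x$ is a timelike cone of $Q_1$ and $L=\sqrt{Q_1}$ on it. The orthochronous Lorentz group of $Q_1$ then preserves $C_x$ and $L$, but it preserves only multiples of $Q_1$ among forms. Apply Lemma 2.3(ii). The converse is immediate. ∎

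This is the criterion of [7] for arbitrary measures. Lorentzian signature is essential: the average of any ellipsoidal norm over all rotations is Euclidean.

### 2.2 Test Point Particle

**Theorem 2.1.** Let $\nabla$ be a connection on $M$.

i. It is the connection of some inertial p.st. if and only if it is the Levi-Civita connection of a time-orientable Lorentzian metric.

ii. It is the connection of some inertial p.st. whose light cone fails to be sharp at some point if and only if it is the Levi-Civita connection of two non-proportional such metrics.

iii. It is the connection of some inertial p.st. for which some $K_x$ has no common nonzero null vector if and only if it is the Levi-Civita connection of a Lorentzian metric with a parallel timelike vector field.

*Proof.* Let the p.st. be inertial. Along a curve $x(t)$, use parallel transport to carry the local laws to one vector space. Call the resulting cones and Lagrangians $C_t$ and $L_t$.

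For $t$ near any $t_0$, the cones $C_t$ contain a fixed ball. On this ball, $L_t$ is independent of $t$ by Lemma 1.1. By Lemma 2.1, the pair $(C_t,L_t)$ is locally constant, and hence constant. Parallel transport thus preserves $C$ and $L$.

Apply Lemma 2.3 to the full holonomy group at the point in question. The invariant forms and vectors extend to parallel fields. The forms are positive on $e$, so the corresponding metrics are time-orientable. Since $\nabla$ is torsion-free, it is their Levi-Civita connection. This proves necessity in all three cases.

Conversely, a p.st. whose realizations are all $\nabla$-parallel is inertial by Lemma 1.1. For (i), take a single metric $g$.

For (ii), given $g$ and $g'$, take $g$ and $g+\varepsilon g'$ with equal probabilities. If $\varepsilon$ is small, then at a chosen point the second tensor is Lorentzian, and the $g$-future vectors timelike for both form a nonempty convex cone. Parallel transport carries these properties to all points. A partition of unity and a rescaling supply the field $e$.

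For (iii), let $u$ be a parallel unit timelike field. Take $g$ and $g-u^\flat\otimes u^\flat$ with equal probabilities, and $e=u$. ∎

In particular, none of the non-metrizable Berwald Lagrangians of [9] comes from a mean action.

Case (iii) applies as soon as the local law at one point is non-singular, because the forms vanishing on a given vector make up a hyperplane. The metric is then locally $-dt^2+h$ with $h$ independent of $t$. In four dimensions, such a metric solves the vacuum equations only if it is flat.

### 2.3 Unparametrized Worldlines

We now disregard the clock carried by the particle. The question resembles that of Ehlers, Pirani and Schild [11], who reconstruct a metric from light rays and freely falling particles. They need axioms of compatibility and of clock behaviour, whereas here the required properties follow from the averaging.

For a fixed smooth Lorentzian metric $g_0$, define $\lambda_\omega(x)>0$ by $g_\omega(x)=\lambda_\omega(x)^2g_0(x)$ whenever this is possible. Put $\lambda_\omega(x)=0$ otherwise, and let

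$$a(x)=\langle\lambda(x)\rangle .$$

Thus $a(x)>0$ means that the light cone of $g_0$ has positive probability at $x$. A priori, $a$ is only measurable.

**Theorem 2.2.** Let $n\ge3$, and let the p.st. be projectively inertial with connection $\nabla$. If $a>0$ almost everywhere, then $a$ agrees almost everywhere with a smooth positive function, and $\nabla$ has the same unparametrized geodesics as $a^2g_0$.

Nothing is assumed about the rest of the measure. The distinguished light cone need not bound $C$, and other light cones may accumulate at it.

*Proof.* Work in a relatively compact chart with $e=\partial_0$. Write

$$v=(t,y),\qquad q_\omega=g_\omega(v,v),\qquad q_0=g_0(v,v).$$

At a dense set of points, $g_0$ is a positive multiple of a tensor from a compact family for which $e$ is timelike. Hence $e$ is $g_0$-timelike everywhere, and $a$ is locally bounded.

The null cone bundle $\mathcal N=\{q_0=0,\ v\ne0\}$ has two sheets over $y\ne0$. We give it the measure $d\Sigma=dx\,dy/|\dot\partial_0q_0|$. A polynomial in $v$ which vanishes on the null cone is divisible by $q_0$. Indeed, its remainder as a polynomial in $t$ has degree at most one and vanishes at two distinct roots.

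*Step 1: continuation to spacelike vectors.* Let $u\in C_x$ and let $v$ be real. If $Q(u+iv)$ is real, then $Q(u,v)=0$, so $Q(u+iv)=Q(u)-Q(v)>0$. The principal square root therefore extends $L$ and its $x$-derivatives holomorphically to $C_x+i\mathbb R^n$. The equation $\mathcal E_\mu(L)=0$ extends with them.

Put $L_\delta(x,v)=L(x,\delta e+iv)$ for $\delta>0$. The factors of $i$ cancel in $\mathcal E_\mu$, so $L_\delta$ satisfies the same equation with $v-i\delta e$ in place of $v$ in the coefficients. As $\delta\to0$, the functions $L_\delta$ converge pointwise and remain locally bounded. Taking real parts of the limit gives

$$
\mathcal E_\mu(\Lambda)=0\ \text{ in distributions},\qquad \Lambda=\big\langle\sqrt{\max(q,0)}\big\rangle .\tag{2.4}
$$

Let $q_+^{-1/2}$ mean $q^{-1/2}$ where $q>0$, and zero elsewhere. On compact subsets of $\{y\ne0\}$, the two roots of $q_\omega$ in $t$ are uniformly separated. Consequently,

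$$
\int_I|q_\omega|^{-1/2}\,dt\le \mathrm{const}\cdot|I|^{1/2}\tag{2.5}
$$

for intervals $I$, uniformly in $\omega,x,y$. The first derivatives of $\Lambda$ are thus the locally integrable functions given by $d\Lambda=\tfrac12\langle q_+^{-1/2}dq\rangle$. For test functions $\Phi$ supported in $\{y\ne0\}$, equation (2.4) becomes

$$
\int\Big[\big\langle q_+^{-1/2}\dot\partial_\mu q\big\rangle\,(S\Phi+\Phi\operatorname{div}S)+\big\langle q_+^{-1/2}\partial_\mu q\big\rangle\,\Phi\Big]dx\,dv=0 .\tag{2.6}
$$

*Step 2: isolating one light cone.* Let $\psi$ be such a test function, and let $\chi\in C_c^\infty(0,\infty)$. Put $m(\chi)=\int\chi(r)r^{-1/2}dr$. For $F_\omega$ any first derivative of $q_\omega$, we claim that

$$
\lim_{\varepsilon\to0}\varepsilon^{-1/2}\!\int\psi\,\chi(q_0/\varepsilon)\big\langle Fq_+^{-1/2}\big\rangle\,dx\,dv
=m(\chi)\int_{\mathcal N}\psi\,\big\langle F\lambda^{-1}\mathbf 1_{\lambda>0}\big\rangle\,d\Sigma .\tag{2.7}
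$$

Fix $\omega,x,y$ and integrate first in $t$. The integrand is supported in two intervals of length $O(\varepsilon)$ at the roots of $q_0$. By (2.5), the rescaled integral is uniformly bounded.

If $\lambda_\omega(x)>0$, then $q_\omega=\lambda^2q_0$, and the substitution $r=q_0/\varepsilon$ gives the stated limit. Otherwise, $q_\omega$ does not vanish identically on either sheet of the cone at $x$. Since $n\ge3$, each sheet is a connected analytic manifold. For almost every $y$, the function $q_\omega$ is therefore nonzero at both roots of $q_0$, and the limit is zero. Dominated convergence proves (2.7).

For $F=\dot\partial_\mu q$, the average on the right of (2.7) is $a\,\dot\partial_\mu q_0$. For $F=\partial_\mu q$, it is $a\,\partial_\mu q_0$ almost everywhere. To see the latter, fix $\omega$ and put $\phi=\frac1n\operatorname{tr}_{g_0}g_\omega$. The derivative of the smooth tensor $g_\omega-\phi g_0$ vanishes almost everywhere on its zero set. At those points, $\partial_\mu q_\omega=\lambda^2\partial_\mu q_0$ on the null cone.

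*Step 3: the leading order.* Take $\chi\ge0$, $\chi\not\equiv0$, and insert $\Phi=\psi\,\chi(q_0/\varepsilon)$ into (2.6). Multiply by $\varepsilon^{1/2}$ and use (2.7). Only the term containing $\varepsilon^{-1}\chi'\,Sq_0$ survives, giving

$$m(\chi')\int_{\mathcal N}\psi\,a\,\dot\partial_\mu q_0\,Sq_0\,d\Sigma=0 .$$

Here $m(\chi')=\frac12\int\chi r^{-3/2}dr>0$. Moreover, $\dot\partial_0q_0\ne0$ on $\mathcal N$ and $a>0$ almost everywhere. Thus $Sq_0=0$ on $\mathcal N$, and

$$Sq_0=\theta q_0$$

for a smooth function $\theta$ linear in $v$. In particular, $S$ is tangent to $\mathcal N$, and its divergence with respect to $d\Sigma$ is $\operatorname{div}S-\theta$.

*Step 4: the next order.* We now have

$$S\Phi=\chi(q_0/\varepsilon)\,S\psi+\psi\,\theta\,\tilde\chi(q_0/\varepsilon),\qquad\tilde\chi(r)=r\chi'(r),$$

and $m(\tilde\chi)=-\frac12m(\chi)$. Multiplying (2.6) by $\varepsilon^{-1/2}$ and using (2.7) gives

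$$
\int_{\mathcal N}a\Big[\dot\partial_\mu q_0\big(S\psi+\psi\operatorname{div}S-\tfrac12\theta\psi\big)+\psi\,\partial_\mu q_0\Big]d\Sigma=0 .
$$

In distributions on $\mathcal N$, this says

$$
S(a\,\dot\partial_\mu q_0)=a\big(\tfrac12\theta\,\dot\partial_\mu q_0+\partial_\mu q_0\big).\tag{2.8}
$$

*Step 5: the metric.* For $\mu=0$, equation (2.8) expresses $v^\nu\partial_\nu a$ as $a$ times a smooth function on $\mathcal N$. Trivialize $\mathcal N$ by a $g_0$-orthonormal frame, and let the test function concentrate in the fibre variable. This gives the same equation along each null vector field with constant frame components.

Such fields span the tangent spaces, so $da=a\zeta$ for a smooth one-form $\zeta$. Hence $a$ has a locally Lipschitz representative, which is smooth by iteration. It solves a linear differential equation along every curve and is positive almost everywhere, so it is positive everywhere.

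For $q_0>0$, direct differentiation gives

$$
2\sqrt{q_0}\;\mathcal E_\mu(a\sqrt{q_0})=S(a\,\dot\partial_\mu q_0)-\tfrac12a\theta\,\dot\partial_\mu q_0-a\,\partial_\mu q_0-2q_0\,\partial_\mu a .
$$

The right side is quadratic in $v$ and vanishes on $\mathcal N$ by (2.8). It therefore equals $c_\mu(x)q_0$. Euler's identity gives $v^\mu\mathcal E_\mu(F)=0$ for every $F$ homogeneous of degree one, so $c_\mu=0$.

Thus the spacelike autoparallels of $\nabla$ are unparametrized geodesics of $a^2g_0$. The difference $D$ of the two connections satisfies $D(v,v)\wedge v=0$ for spacelike $v$. This identity is polynomial, so it holds for all $v$. ∎

#### Discrete Composites

Consider a p.st. with countably many realizations $g_j$, of probabilities $\alpha_j>0$. Divide them into classes $I$ of globally conformal metrics. Merge each class into one smooth metric $\hat g_I$ by

$$\sqrt{-\hat g_I(v,v)}=\sum_{j\in I}\alpha_j\sqrt{-g_j(v,v)} .$$

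We use the following classical fact: on a connected manifold, two metrics with the same unparametrized geodesics and the same 2-jet at one point are equal. It follows from the closed linear system of Sinjukov and Mikeš, whose derivation in [12, §§2–3] is local and independent of signature.

**Corollary 2.2.** For $n\ge3$, a discrete composite is projectively inertial if and only if all the metrics $\hat g_I$ have the same unparametrized geodesics.

*Proof.* Sufficiency follows from the linearity of $\mathcal E_\mu$.

For necessity, apply Theorem 2.2 with $g_0=\hat g_I$. We get smooth metrics $h_I$ with common geodesics. At almost every $x$, the tensor $h_I(x)$ is obtained by merging all realizations proportional to $\hat g_I$ at that point.

Suppose $\hat g_I$ and $\hat g_{I'}$ are proportional on a set of positive measure. Then $h_I=h_{I'}$ almost everywhere on this set, so their 2-jets agree at some point. Hence $h_I=h_{I'}$ on $M$, and $I=I'$. Different classes are therefore proportional only on null sets. It follows that $h_I=\hat g_I$ almost everywhere, and by continuity everywhere. ∎

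### 2.4 Probabilistic Particle

We turn to the mean connection and fix $s\in\{0,1\}$.

**Definition 2.1.** A *non-singular composite* is a p.st. with non-singular local laws whose realizations form a smooth family $\gamma(x,z)$. The parameter $z$ ranges over a closed ball $J\subset\mathbb R^N$, with a smooth probability density $\alpha$ which is positive in the interior.

**Theorem 2.3.** Let a non-singular composite be given, with mean volume $\mathfrak v_s$. A connection $\nabla$ is the mean connection $\nabla^{(s)}$ of some p.st. with the same local laws if and only if $\nabla\mathfrak v_s=0$.

We shall rearrange the parameter $z$ by measure-preserving maps depending on $x$. The use of rotations with a rapidly varying angle goes back to Nash [13]. Here it gives an exact solution without iteration.

For a covector $\xi$ and a tensor $B^{\mu\sigma}{}_{\nu\varrho}$ symmetric in both pairs, put

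$$
(\xi*B)^\mu{}_{\nu\varrho}=\tfrac12\big(\xi_\nu B^{\mu\sigma}{}_{\sigma\varrho}+\xi_\varrho B^{\mu\sigma}{}_{\sigma\nu}-\xi_\sigma B^{\mu\sigma}{}_{\nu\varrho}\big).
$$

Let $\mathcal T$ be the bundle of tensors $T^\mu{}_{\nu\varrho}=T^\mu{}_{\varrho\nu}$ with $T^\mu{}_{\mu\varrho}=0$. Given a metric tensor $g$ and symmetric tensors $h,k$, write

$$\bar h=h-\tfrac s2(\operatorname{tr}_gh)\,g,\qquad B(h,k)^{\mu\sigma}{}_{\nu\varrho}=\bar k^{\mu\sigma}h_{\nu\varrho}-\bar h^{\mu\sigma}k_{\nu\varrho}.$$

**Lemma 2.4.** For any fixed $g$ at $x$, the tensors $\xi*B(h,k)$ span $\mathcal T_x$.

*Proof.* We have $(\xi*B)^\mu{}_{\mu\varrho}=\frac12\xi_\varrho B^{\mu\sigma}{}_{\mu\sigma}$. This vanishes for $B=B(h,k)$, so the tensors lie in $\mathcal T_x$.

For traceless $h$ and $k$, the remaining trace is

$$g^{\nu\varrho}(\xi*B)^\mu{}_{\nu\varrho}=[k,h]^\mu{}_\nu\,\xi^\nu .$$

In the plane of two orthonormal vectors, take $h$ to be the operator $\operatorname{diag}(1,-1)$ and take $k$ off-diagonal. The commutator is then invertible on this plane, so these traces span all vectors. It remains to produce the totally trace-free tensors.

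Take $h=g$, let $k$ be traceless, and put $\kappa=sn/2$. Then

$$
2(\xi*B)_{\mu\nu\varrho}=\kappa(\xi_\nu k_{\mu\varrho}+\xi_\varrho k_{\mu\nu})-(\kappa-1)\xi_\mu k_{\nu\varrho}-k_{\mu\sigma}\xi^\sigma g_{\nu\varrho}.
$$

By linearity, we may replace $\xi_\mu k_{\nu\varrho}$ by any totally trace-free tensor $P_{\mu\nu\varrho}$ symmetric in its last two indices. The result is $(\kappa+1)P$ if $P$ is totally symmetric. It is $(1-2\kappa)P$ if the cyclic sum of $P$ vanishes. Both factors are nonzero, and every $P$ is a sum of tensors of these two kinds. ∎

By Sard's theorem, for every $x$ there is an interior point of $J$ at which $\gamma(x,\cdot)$ is a submersion. In particular, $N\ge n(n+1)/2\ge3$.

Near any interior point of $J$, there are centred coordinates in which $\alpha\,dz$ is Lebesgue measure: replace $z_1$ by $\int\alpha\,dz_1$. In such coordinates, a *swirl* is a vector field

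$$Z=\chi\,(z_i\partial_{z_j}-z_j\partial_{z_i}),$$

where $i\ne j$ and $\chi\ge0$ is a radial bump function supported in a ball inside the chart. It preserves $\alpha\,dz$. Define a tensor-valued one-form on $J$ and a tensor field on $M$ by

$$
\beta^{\mu\sigma}{}_{\nu\varrho}=|\gamma|^{s/2}\gamma^{\mu\sigma}\,d_z\gamma_{\nu\varrho},\qquad
\Theta_Z=\big\langle|g|^{s/2}\big\rangle^{-1}\int_J\beta(Z)\,\alpha\,dz .
$$

**Lemma 2.5.** For every swirl $Z$ and all smooth functions $f,\psi$ on $M$, there is a p.st. with the same local laws as the composite and with mean connection

$$\bar\Gamma+\sin\psi\;df*\Theta_Z .$$

Its realizations agree with the original ones outside the supports of $f$ and $\psi$.

*Proof.* Choose a third index $l$. Let $A_1$ and $A_2$ generate the rotations in the $(i,l)$ and $(j,l)$ planes, with signs such that $Z=\chi\,[A_1,A_2]z$. Put $X=\chi A_2z$ and $Y=\chi_1A_1z$, where $\chi_1$ is a radial bump equal to one near the support of $\chi$. The flows of $X$ and $Y$ preserve $\alpha\,dz$, and

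$$(\exp\psi Y)_*X=\cos\psi\,X+\sin\psi\,Z .$$

Define

$$\Phi_x^\pm=\exp(\pm\psi(x)Y)\circ\exp(\pm f(x)X),\qquad g^\pm(x,z)=\gamma(x,\Phi_x^\pm(z)),$$

and choose the sign independently of $z$ with equal probabilities. Each $\Phi_x^\pm$ preserves the measure, so the local laws are unchanged.

We have $\partial_\nu\Phi^\pm=V_\nu^\pm\circ\Phi^\pm$, where

$$V_\nu^\pm=\pm\,\partial_\nu\psi\;Y\pm\cos\psi\;\partial_\nu f\;X+\sin\psi\;\partial_\nu f\;Z .$$

Consequently, $\partial_\nu g^\pm=\big(\partial_\nu\gamma+d_z\gamma(V_\nu^\pm)\big)\circ\Phi^\pm$. Insert this into (1.3) and change the integration variable by $\Phi_x^\pm$. The term $\partial_\nu\gamma$ gives $\bar\Gamma$. The terms with $X$ and $Y$ cancel between the two signs. The term with $Z$ gives $\sin\psi\,df*\Theta_Z$. ∎

*Proof of Theorem 2.3.* The mean volume depends only on the local laws, so necessity is (1.4). For sufficiency, note that $T=\Gamma-\bar\Gamma$ is a section of $\mathcal T$, since both connections preserve $\mathfrak v_s$.

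The contraction $\beta^{\mu\sigma}{}_{\mu\sigma}=|\gamma|^{s/2}d_z\ln|\gamma|$ is exact, and swirls preserve the measure. Hence $(\Theta_Z)^{\mu\sigma}{}_{\mu\sigma}=0$, and every $df*\Theta_Z$ is a section of $\mathcal T$.

Fix $x$, and centre the coordinates on $J$ at a point where $\gamma(x,\cdot)$ is a submersion. As the support of $\chi$ shrinks, Taylor's formula gives

$$
\frac{\int\beta(Z)\,dz}{\int\chi z_1^2\,dz}\ \longrightarrow\ d\beta(\partial_{z_i},\partial_{z_j})=|\gamma|^{s/2}B(\partial_{z_i}\gamma,\partial_{z_j}\gamma),
$$

evaluated at the centre. The derivatives $\partial_{z_i}\gamma$ span all symmetric tensors. By Lemma 2.4, for sufficiently small bumps, some finite set of the tensors $dx^\nu*\Theta_Z$ is a basis of $\mathcal T_x$. It is then a frame of $\mathcal T$ near $x$.

Using a partition of unity and cutting off the coordinate functions, we obtain

$$T=\sum_{p\ge1}u_p\,df_p*\Theta_{Z_p}.$$

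Here $u_p$ and $f_p$ are smooth, with compact supports forming a locally finite family. If the sum is finite, we pad it with zero terms.

Choose constants $c_p>2^p\max|u_p|$. Apply Lemma 2.5 with

$$Z=Z_p,\qquad f=c_pf_p,\qquad\psi=\arcsin(2^pu_p/c_p),$$

and mix the resulting spacetimes with probabilities $2^{-p}$. The local laws, and hence the denominator in (1.3), are unchanged. The mean connection of the mixture is therefore $\bar\Gamma+T=\Gamma$.

On a compact set, only finitely many $p$ alter the realizations. At each point, the new metric tensors are among the old ones. Both conditions of Definition 1.1 thus hold. ∎

**Corollary 2.3.** If $M$ admits a time-orientable Lorentzian metric, then the mean connections $\nabla^{(s)}$ on $M$ are exactly the connections with a parallel positive density.

*Proof.* Necessity is (1.4). For sufficiency, let $g_0$ be such a metric and $e$ a timelike field. Choose finitely many symmetric tensor fields $h_i$ spanning every fibre. After multiplying them by a small positive function, the metrics $g_0+\sum z_ih_i$ with $|z|\le1$ are Lorentzian and keep $e$ timelike. Take $z$ uniformly distributed. A common conformal factor makes the mean volume equal to the given density. Rescale $e$ and apply Theorem 2.3. ∎

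We can now say exactly when the identification proposed in [1] is possible for non-singular fluctuations.

**Corollary 2.4.** For a non-singular composite, the following are equivalent.

i. Some p.st. with the same local laws is inertial, with connection equal to its own $\nabla^{(s)}$.

ii. There is a Lorentzian metric with a parallel timelike vector field and volume density $\mathfrak v_s$, whose Levi-Civita connection satisfies $\nabla_\mu L=0$.

*Proof.* Assume (i). Theorem 2.1(iii) supplies the metric, and Lemma 1.1 gives $\nabla_\mu L=0$. Its volume density and $\mathfrak v_s$ are both parallel, so they agree after a constant rescaling. Conversely, Theorem 2.3 realizes the connection in (ii) as a mean connection without changing $L$. ∎

## 3 Kinematical Examples

### 3.1 Minkowski and Schwarzschild Spacetimes

On the region $r>2m$ of Minkowski spacetime, add to the flat metric a constant symmetric tensor, uniformly distributed in an arbitrarily small ball. The mean Lagrangian is translation invariant, so the mean geodesics are straight lines.

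The mean volume is a constant multiple of $r^2\sin\vartheta$, which is also the Schwarzschild volume density. Theorem 2.3 therefore gives a p.st. with the same local laws in which the probabilistic particle follows the Schwarzschild geodesics of mass $m$ exactly. The mean geodesics of this p.st. are still straight lines.

### 3.2 Random Conformal Factor

Let $g_\omega=\Omega_\omega^2g_0$. The mean geodesics are those of $\langle\Omega\rangle^2g_0$. The Christoffel symbols are affine in $d\ln\Omega$, so $\nabla^{(1)}$ is the Levi-Civita connection of $\langle\Omega^n\rangle^{2/n}g_0$.

Conformal metrics share their unparametrized geodesics only if the factor is constant. Thus, even with a sharp light cone, the two laws agree exactly when $\langle\Omega^n\rangle/\langle\Omega\rangle^n$ is constant.

### 3.3 Random Shell

In the example of [1, §3.4], a shell of mass $m$ has its radius uniformly distributed between $\varrho_0>2m$ and $\varrho_1$. In this layer, the metric is the Schwarzschild metric $g_{\rm S}$ with probability $p=(r-\varrho_0)/(\varrho_1-\varrho_0)$. Otherwise it is the flat metric $\eta$ in the same coordinates.

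Put $f=1-2m/r$, and let dots denote derivatives in $t$. For radial motion,

$$L=p\sqrt{f-\dot r^2/f}+(1-p)\sqrt{1-\dot r^2}.$$

A mean geodesic starting from rest therefore has

$$
\ddot r=\frac{p'\,(1-\sqrt f)-pm/(r^2\sqrt f)}{pf^{-3/2}+1-p}.
$$

This is positive throughout the layer, because

$$1-\sqrt f>m/r,\qquad p=(r-\varrho_0)p',\qquad\sqrt f>1-\varrho_0/r .$$

The transport equation used in [1] gives instead $\ddot r=-pfm/r^2<0$, so the two accelerations have opposite signs. The term with $p'$ is the averaged effect of the jump in $g_{tt}$ created by this identification of coordinates. The transport equation omits it.

Moreover, no connection describes these mean geodesics. Within the layer, $L$ is the mean Lagrangian of the smooth composite of $4p^2g_{\rm S}$ and $4(1-p)^2\eta$ with equal probabilities. These metrics are not conformal. A particle at rest accelerates inwards in the first and outwards in the second, so Corollary 2.2 applies.

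## Conclusion

We have compared the two laws of free fall of a probabilistic spacetime, with the following results.

i. The connections which can govern the probabilistic particle are exactly those preserving a volume. The local laws of a non-singular composite fix that volume and impose no further restriction.

ii. The connections which can govern mean geodesics in mean proper time are exactly the Levi-Civita connections of time-orientable Lorentzian metrics. A fluctuating light cone requires a second parallel metric, and non-singular fluctuations require a parallel timelike vector field.

iii. For $n\ge3$, metrizability also holds for unparametrized worldlines if a smooth light cone field has positive probability almost everywhere. This settles the question for all discrete composites.

iv. The two laws differ in general. For non-singular composites, Corollary 2.4 gives the exact condition under which they can agree.

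We have not settled the unparametrized problem when every light cone has probability zero. The results are also purely kinematical: the realizations in Theorem 2.3 obey no field equations, and it remains open how far such equations would restrict the mean connection.
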